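\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Flocks of Arbitrary Range on a Ring Road]{Stability of Linear Flocks of Arbitrary Range on a Ring Road}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34D05; 93B52; 92D50}
\keywords{Dynamics of flocks; Stability; Finite size resonance}

\begin{abstract}
We consider $n$ agents on a ring road, one of them a leader, whose positions and velocities are coupled by real weights of any fixed range. Apart from borderline cases, we decide which of these flocks are stable and find the exact order of their response to the leader. The impulse response is of order $n$. If the position coupling discretizes an $m$-th derivative, the harmonic response is of order $n^{1/(m-1)}$ for $m=2$ and for odd $m$, but is bounded for even $m\ge4$. We also solve the impulse stability problem of Veerman and da Fonseca.
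\end{abstract}

\maketitle

\section{Introduction}

By a \emph{flock} we mean a long string of identical \emph{agents} that try to travel \emph{in formation}. One agent, the \emph{leader}, has a prescribed orbit. Each of the others computes its acceleration from the relative positions and velocities of a few neighbors. Perturbations that eventually die out may first be amplified by a factor that grows with the number $n$ of agents. The flock is \emph{harmonically stable} if that factor is subexponential when the leader oscillates, and \emph{impulse stable} if it is subexponential when the leader is kicked.

Veerman and da Fonseca \cite{VF} studied a ring road on which each agent gives the weights $1-\rho$ and $\rho$ to its two nearest neighbors. They showed that only $\rho=1/2$ gives harmonic stability. The amplification is then proportional to $n$, which is the \emph{finite size resonance} of \cite{VST}. They left impulse stability open for $\rho\neq1/2$. They also pointed to couplings of longer range and mixed sign, such as a discretized fourth derivative, as their reason for admitting negative weights.

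Much of the later work concerns flocks on a line. Exponential growth for asymmetric nearest neighbor weights was proved there in \cite{TVS}. In \cite{CVH,CHV} positions and velocities were given different weights, and \cite{HCCV} added next nearest neighbors. These three papers analyze the ring \emph{without} a leader, and pass to flocks with a leader by means of conjectures that they test numerically. For nearest neighbors, the benefit of symmetric position weights combined with asymmetric velocity weights was proved by energy estimates in \cite{HKA}. Particular designs that keep the errors in the \emph{spacing of neighbors} bounded are given in \cite{FS,HT}.

Our aim is to treat the ring road with its leader for every range and for independent position and velocity weights of either sign. Theorems \ref{theo:asympt} and \ref{theo:exp}, with the growth estimates that follow them, decide stability outside the borderline cases listed in Section \ref{chap:open}. Corollary \ref{cory:robust} gives a necessary and sufficient condition for stability that persists under perturbation of the weights. The criteria cannot be read off from the stability of the leaderless ring, because a single leader can destabilize it.

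The main result (Theorems \ref{theo:harmonic} and \ref{theo:impulse}) is the exact order of growth. It depends on the parity of the order of the derivative that the position weights discretize. For example, the flock
\begin{equation}\label{eq:best}
\ddot z_k=-(z_{k-2}-4z_{k-1}+6z_k-4z_{k+1}+z_{k+2})+(\dot z_{k-1}-\dot z_k)
\end{equation}
has no finite size resonance. Its harmonic response is bounded independently of $n$, and its impulse response is of order $n$. Both orders are the least possible, and no nearest neighbor flock on the ring attains the first. Finally, Theorem \ref{theo:packet} solves the open problem of \cite{VF} and describes the orbits.

Section \ref{chap:model} sets up the model. Sections \ref{chap:asympt}, \ref{chap:harmonic} and \ref{chap:impulse} deal with the three kinds of stability in turn, and Section \ref{chap:open} says what remains undecided. The low frequency expansions on which the proofs rest are derived in the appendix.

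\section{The model}\label{chap:model}

The agents are labeled by $k\in\mathbb Z/n\mathbb Z$, and $0$ is the leader. (Thus $n$ is $N+1$ in \cite{VF}.) Let $z_k$ be the position of agent $k$ minus its offset in the formation. We fix a \emph{range} $r$ and real weights $f_j,g_j$ with $\sum f_j=\sum g_j=0$. The equations of motion are
\begin{equation}\label{eq:motion}
\ddot z_k=\sum_{|j|\le r}\left(f_jz_{k+j}+g_j\dot z_{k+j}\right),\qquad k\ne0 .
\end{equation}
Let $M$ be the matrix of the corresponding first order system for the followers, and $\chi_n$ its characteristic polynomial. Put
$$
X(p)=-\sum_j f_je^{jp},\qquad V(p)=-\sum_j g_je^{jp},\qquad D(s,p)=s^2+sV(p)+X(p).
$$
If $X\equiv0$ then $M$ is singular, so we exclude this case and write
$$
V(p)=bp+vp^2+O(p^3),\qquad X(p)=\alpha p^m+\beta p^{m+1}+O(p^{m+2}),\qquad\alpha\ne0 .
$$
We call $m$ the \emph{order} of the flock. Replacing $k$ by $-k$ if necessary, we may assume $b\ge0$. We abbreviate $L(p)=2-2\cosh p$. The letters $c,C$ denote positive constants that do not depend on $n$, $k$, time or frequency, and $n$ is always large.

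We shall use the Green's functions
$$
G_n(k,s)=\frac1n\sum_{\theta}\frac{e^{ik\theta}}{D(s,i\theta)},\qquad
G(s)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{d\theta}{D(s,i\theta)} .
$$
Sums and products over $\theta$ run through the multiples of $2\pi/n$ in $(-\pi,\pi]$. The \emph{frequency response} $a_k(s)$ is defined by requiring that $z_k=a_k(s)e^{st}$ solve (\ref{eq:motion}) with $a_0=1$.

\begin{proposition}\label{prop:green}
We have
$$
a_k(s)=\frac{G_n(k,s)}{G_n(0,s)},\qquad
\frac{\prod_\theta D(s,i\theta)}{\chi_n(s)}=\frac1{G_n(0,s)}=s^2-\sum_j(f_j+sg_j)a_j(s).
$$
\end{proposition}

\begin{proof}
The circulant matrix $(a_k)\mapsto\bigl(s^2a_k-\sum_j(f_j+sg_j)a_{k+j}\bigr)$ has the eigenvalues $D(s,i\theta)$, and it maps $G_n(\cdot,s)$ to the unit vector at $0$. Deleting its row and column $0$ gives the minor $\chi_n(s)$. The formulas follow, the one for $\chi_n$ by Cramer's rule.
\end{proof}

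The roots $s$ of $D(s,i\theta)$ are the eigenvalues of the leaderless ring. Its stability is expressed by the following condition.
\begin{itemize}
\item[(P)] For $0<|\theta|\le\pi$ both roots of $D(\cdot,i\theta)$ have negative real part.
\end{itemize}
We recall how the roots behave for small $p$ (cf.\ \cite{CVH,HCCV}).

If $m=1$, or if $m=3$ and $b=0$, then $s^2\sim-\alpha(i\theta)^m$. One root then has positive real part.

If $m=2$, the roots are $s_\pm\sim-c_\pm p$, where the \emph{signal velocities} $c_\pm$ solve $c^2-bc+\alpha=0$. Under (P) they are real, and we take $c_+\ge c_-$. Suppose that $\alpha<0$, so that $c_+>0>c_-$, and put
$$
w=c_+-c_-,\qquad\lambda=|c_-|/w,\qquad h_\pm=\beta/c_\pm-v .
$$
Substitution in $D$ gives
\begin{equation}\label{eq:branches}
s_\pm(p)=-c_\pm p+d_\pm p^2+O(p^3),\qquad d_\pm=|c_\pm|h_\pm/w .
\end{equation}
For integers $j\neq0$ we set
$$
\Lambda_j=h_+\lambda^2+h_-(1-\lambda)^2-(h_+-h_-)\frac{\sin2\pi j\lambda}{2\pi j}.
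$$

If $m\ge3$ and $b\ne0$, there are a fast root and a slow root, both analytic in $p$:
\begin{equation}\label{eq:fastslow}
s_0(p)=-bp+O(p^2),\qquad s_1(p)=-\frac\alpha b\,p^{m-1}+O(p^m).
\end{equation}
If $m\ge3$ and $b=0$, we call the flock \emph{degenerate}.

For a nondegenerate flock with $m\ge2$ define, with Kronecker's $\delta_{m3}$,
$$
\Lambda=\begin{cases}
\Lambda_1&\text{if $m=2$ and $\alpha<0$},\\
(-1)^{m/2}\alpha&\text{in all other cases with $m$ even},\\
-(m-2)v-b\beta/\alpha+3\delta_{m3}\,\alpha/b&\text{if $m$ is odd}.
\end{cases}
$$
Let $\HH=\{s\ne0:\Re s\ge0\}$ and $\HH_\delta=\{s\in\HH:|s|\le\delta\}$. We call a nondegenerate flock \emph{regular} if the following hold.
\begin{itemize}
\item[(R1)] For $|\theta|\le\pi$ the roots of $D(\cdot,i\theta)$, labeled so that $|s_0|\ge|s_1|$, satisfy $\Re s_0\le-c\theta^2$ and $\Re s_1\le-c|\theta|^m$.
\item[(R2)] $\Lambda>0$.
\item[(R3)] $G$ has no zero in $\HH$.
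\end{itemize}
Condition (R1) says that (P) holds and that long waves are damped at the first order at which they can be. Throughout we write $\sigma=ns$.

\section{Asymptotic Stability}\label{chap:asympt}

The flock is \emph{asymptotically stable} if, for all large $n$, the eigenvalues of $M$ lie in the open left half plane.

\begin{theorem}\label{theo:asympt}
\begin{enumerate}
\item Every regular flock is asymptotically stable.
\item Let a nondegenerate flock satisfy {\rm(P)}. If $\Lambda<0$, or if $G$ has a zero with positive real part, then $M$ has an eigenvalue with positive real part for all large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (P) and Proposition \ref{prop:green}, $\chi_n(0)=n^{-1}\prod_{\theta\ne0}X(i\theta)\ne0$, and the eigenvalues in $\HH$ are the zeros of $G_n(0,\cdot)$.

(1) On $\HH\setminus\HH_\delta$ the functions $s^2G_n(k,s)$ are uniformly bounded. The Riemann sums $s^2G_n(0,s)$ converge there uniformly to $s^2G(s)$, which tends to $1$ at infinity. So (R3) gives, for each $\delta>0$,
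\begin{equation}\label{eq:high}
G_n(0,s)\ne0\quad\text{and}\quad|a_k(s)|\le C\qquad\text{on }\HH\setminus\HH_\delta .
\end{equation}
If $m\geq 3$, Lemma \ref{lem:higher}(2) excludes zeros in $\HH_\delta$. If $m=2$, then $\alpha<0$ by (R2), and Lemma \ref{lem:two} does so. Its part (3) confines the zeros to bounded $\sigma$, and by its parts (1), (2) and (4) these lie at $0$ or in the open left half plane.

(2) A zero of $G$ with $\Re s>0$ is a limit of zeros of $G_n(0,\cdot)$, by Hurwitz's theorem. So let $\Lambda<0$. If $m=2$ and $\alpha<0$, apply Lemma \ref{lem:two}(2) with $j=1$.

For $m\ge3$ we use Lemma \ref{lem:higher}(1) and its notation. If $m$ is even, $F_0$ tends to $\frac12\coth\frac\sigma{2b}-\frac1{2d}$ locally uniformly in $\Re\sigma>0$. The limit has zeros there, because $d>1$. If $m$ is odd, $F_0$ tends to $\frac12\coth\frac\sigma{2b}$ near $i\pi b$, so it has a zero $\sigma_n\to i\pi b$. At that zero (\ref{eq:F0}) gives $\Re K\ge cn^{-1/d}$, and hence $1-|u|^2\ge cn^{-1/d}$. Since $\log|u|=-\Re\sigma_n/b+O(1/n)$, we get $\Re\sigma_n>0$.

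It remains to treat $m=2$, $\alpha>0$, where $c_+\ge c_->0$. The small zeros of Lemma \ref{lem:residue} are $p_\pm=-s/c_\pm+O(|s|^{3/2})$. For $s$ near the positive axis both have negative real part. So there $G(s)$ is the integral of $1/(2\pi iD)$ over $\Re p=\eta$, which is analytic at $s=0$. As $G\not\equiv0$, we have $G(s)\sim G_*s^l$ with $G_*\ne0$ and $l\ge0$.

Write $D=(p-p_+)(p-p_-)U(s,p)$ with $U(0,0)=\alpha$. By Lemma \ref{lem:residue}, up to $O(e^{-\eta n})$ the difference $G_n(0,s)-G(s)$ is the divided difference of $e^{np}/(U(1-e^{np}))$ at $p_\pm$. That is the mean of its derivative over the segment $[p_-,p_+]$. Put
$$
I_n(s)=n\int_0^1\exp\left(-ns\left(\frac x{c_+}+\frac{1-x}{c_-}\right)\right)dx .
$$
Since $ne^{-ns/c_-}\le I_n(s)\le ne^{-ns/c_+}$ for $s>0$, there is a real $s_n\asymp(\log n)/n$ with $I_n(s_n)=s_n^l$. For $s=s_n+\zeta/n$ with $\zeta$ bounded, the derivative just mentioned is $ne^{np}(1+o(1))/\alpha$. Therefore
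$$
s_n^{-l}\,G_n(0,s_n+\zeta/n)\longrightarrow G_*+\alpha^{-1}e^{-\zeta/c_+}
$$
locally uniformly in $\zeta$. The limit has a zero, so $G_n(0,\cdot)$ vanishes at a point $s_n+O(1/n)$.
\end{proof}

The last case is that of the reflectionless waves found on the line in \cite{HCCV}. On the ring, a leader always destabilizes them.

Under (P), and for $s\in\HH$, the Laurent polynomial $D$ in $\mu=e^p$ has no zero on the unit circle. Its winding number is $0$, as one sees for large $s$. Hence
\begin{equation}\label{eq:factor}
D=D_*\prod_{j=1}^r(1-x_j/\mu)(1-y_j\mu),\qquad D_*\ne0,\quad|x_j|,|y_j|<1 .
\end{equation}

\begin{proposition}\label{prop:examples}
\begin{enumerate}
\item If $r\le2$, then {\rm(P)} implies {\rm(R3)}.
\item A nondegenerate flock is regular if $X(i\theta)>0$ and $\Re V(i\theta)\ge c\theta^2$ for $0<|\theta|\le\pi$. This applies to $V=1-e^{-p}$, $X=L^{m/2}$ for every even $m$, and so to \eqref{eq:best}.
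\item The flock $V=1-e^{-p}$, $X=\kappa VL$ has order $3$ and range $2$. It satisfies {\rm(R1)} for $0<\kappa<1/2$, and $\Lambda=1-3\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) $G$ is the constant term of $1/D$. Summing geometric series in (\ref{eq:factor}) with $r=2$ gives
$$
G=\frac{1-x_1x_2y_1y_2}{D_*\prod_{i,j}(1-x_iy_j)}\ne0 .
$$

(2) For $s\in\HH$ and $\theta\ne0$ we have $\Re(D/s)>0$. So $\Re(sG)>0$, which gives (R3). A root satisfies $(1+X/|s|^2)\Re s=-\Re V$. Since $|s_0|\asymp|\theta|$ and $|s_1|\asymp|\theta|^{m-1}$, this gives (R1). Finally $m$ is even and $(-1)^{m/2}\alpha>0$. If $m=2$, then $\beta=0$ and $h_+=h_-=-v>0$. Thus (R2) holds.

(3) Here $b=1$, $v=\beta/\alpha=-1/2$ and $\alpha=-\kappa$. For small $\theta$ the roots have real parts asymptotic to $-(\frac12-\kappa)\theta^2$ and $-\kappa\theta^2$. For $\theta\neq0$ no root is zero, and a root $i\omega$ would satisfy
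$$
\frac{\kappa L+i\omega}{\omega^2}=\frac1V=\frac12-\frac i2\cot\frac\theta2 .
$$
This forces $\kappa\cos^2(\theta/2)=1/2$, which is impossible.
\end{proof}

\begin{remark}
Neither (R2) nor (R3) is redundant, even for $m=2$. Take $D=(s+L_1)(s+L_2)$, a product of the kind used in \cite{HT}. With $L_1=3\sinh p+30L$ and $L_2=-\sinh p+L$, conditions (R1) and (R3) hold, but $\Lambda=\frac{19}4-\frac{18}\pi<0$. Next take $L_j(i\theta)=i\phi_j(\theta)+\kappa L(i\theta)$ with $\kappa>0$ small. Let the $\phi_j$ be odd real trigonometric polynomials, close in the mean to $\operatorname{sgn}\theta$, with $\phi_1'(0)=-\phi_2'(0)=1$. Then (R1) and (R2) hold. But $G(\frac12)$ is close to $\Re\,(\frac12+i)^{-2}<0$, while $G(s)>0$ for large $s$. So $G$ has a positive zero.
\end{remark}

\section{Harmonic Stability}\label{chap:harmonic}

Consider an asymptotically stable flock. For the \emph{impulse response} we set $z_0(t)=t$ for $t\ge0$, start the followers from rest at $0$, and write $y_k=z_k-z_0$. Define
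$$
A_n=\max_k\sup_{\omega\in\mathbb R}|a_k(i\omega)|,\qquad Z_n=\max_k\sup_{t\ge0}|y_k(t)| .
$$
The flock is \emph{harmonically stable} if $\limsup A_n^{1/n}\le1$, and \emph{impulse stable} if $\limsup Z_n^{1/n}\le1$. Velocities and accelerations need no separate treatment. Indeed (\ref{eq:motion}) and Landau's inequality $\|\dot y\|_\infty^2\le4\|y\|_\infty\|\ddot y\|_\infty$ bound $\dot y_k$ and $\ddot y_k$ by $CZ_n$. The Laplace transform of $y_k$ is
\begin{equation}\label{eq:laplace}
\hat y_k(s)=(a_k(s)-1)/s^2 ,
\end{equation}
and all its poles are eigenvalues of $M$.

We begin with a necessary condition. The proof is a form of Bode's integral argument, which was applied to vehicle strings in \cite{SPH}.

\begin{theorem}\label{theo:exp}
Let the flock be asymptotically stable. If $D(\cdot,i\theta)$ has a root with positive real part for some real $\theta$, then $A_n\ge e^{cn}$ and $Z_n\ge e^{cn}$. This happens in particular if $\sum jf_j\ne0$, that is, if $m=1$.
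\end{theorem}

\begin{proof}
By continuity, $\prod_\theta D(s,i\theta)$ has at least $cn$ zeros in a fixed compact subset of some half plane $\Re s>\eta>0$. By Proposition \ref{prop:green}, so does
$$
\Phi(s)=\frac1{(1+s)^3G_n(0,s)},
$$
which is analytic in that half plane. There $|a_j|\le A_n$ by the maximum principle, and $|a_j|\le1+|s|^2Z_n/\eta$ by (\ref{eq:laplace}). Thus $|\Phi|\le C(1+\min(A_n,Z_n))$.

At a fixed large real point $s_*$ we have $|\Phi(s_*)|\ge c$. Divide $\Phi$ by the Blaschke factors, for the half plane, of the $cn$ zeros. At $s_*$ their moduli are bounded by a constant $\vartheta<1$. The maximum principle gives $c\le C\vartheta^{cn}(1+\min(A_n,Z_n))$.
\end{proof}

\begin{theorem}\label{theo:harmonic}
Every regular flock is harmonically stable. More precisely:
\begin{enumerate}
\item If $m=2$, then $\displaystyle\lim_{n\to\infty}\frac{A_n}n=\frac w{\pi^2}\,\max_{j\ge1}\frac{|\sin\pi j\lambda|}{j^2\Lambda_j}>0$.
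\item If $m$ is odd, then $A_n\asymp n^{1/(m-1)}$.
\item If $m$ is even and $m\ge4$, then $1\le A_n\le C$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{eq:high}) only $|\omega|\le\delta$ matters.

(1) We use Lemma \ref{lem:two}. Frequencies with $|\sigma|\ge\ell$ contribute at most $C(1+n/\ell^2)$, and $\ell$ can be taken as large as we like. For $|\sigma|\le\ell$ the response is bounded outside small discs around the points $2\pi ij/T$. It is also bounded in the disc around $0$, where it has no pole. For $j\ne0$, as $\sigma\to2\pi ij/T$ and $n\to\infty$,
$$
|F_0|=(T+o(1))\,|\sigma-\sigma_{j,n}|,\qquad|F_k|=4\,|\sin\pi j\lambda|\,\Bigl|\sin\frac{\pi jk}n\Bigr|+o(1).
$$
So the $j$-th peak has height $(4|\sin\pi j\lambda|+o(1))/(T|\Re\sigma_{j,n}|)$. Now insert (\ref{eq:poles}).

(2) and (3). The upper bounds are in Lemma \ref{lem:higher}(2), and $a_0=1$. For odd $m$ take $\sigma=i\pi b$ and $k=\lfloor n/2\rfloor$. Then $u=-1+O(1/n)$, so $F_0=O(n^{-1/(m-1)})$ by (\ref{eq:F0}). On the other hand $|F_k|\to1/2$ by (\ref{eq:Fk}).
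\end{proof}

The role of parity can be read from (\ref{eq:F0}). A long fast wave that has gone around the ring is sent out again by the leader with a certain factor. For odd $m$ that factor tends to $-1$, and the wave resonates. For even $m\geq4$ it tends to $-(m-2)/m$. The leader then converts a fixed part of the wave into a much shorter traveling wave, which is damped before it can circle the ring.

\begin{remark}
By Proposition \ref{prop:examples}, the orders $n$, $\sqrt n$ and $1$ all occur for $r=2$. For $r=1$ only the first does. Indeed, for a stable flock Theorem \ref{theo:exp}, applied near $\theta=0$ and at $\theta=\pi$, gives $X=-\alpha L$ and $V=b\sinh p-vL$ with $\alpha<0$ and $v\le0$. If $v=0$ then $M$ has trace zero. So $v<0$, and the flock is regular of order $2$.
\end{remark}

\section{Impulse Stability}\label{chap:impulse}

We need the following theorem of Arkhipov and Oskolkov \cite{AO}. For each $d$ there is a constant $C_d$ such that
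\begin{equation}\label{eq:AO}
\Bigl|\sum_{0<|j|\le J}\frac{e^{iP(j)}}j\Bigr|\le C_d
\end{equation}
for all $J$ and all real polynomials $P$ of degree at most $d$.

\begin{theorem}\label{theo:impulse}
Every regular flock is impulse stable, and $Z_n\le Cn$. Every asymptotically stable flock has $Z_n\ge cn$, and $Z_n\ge cn^2$ if it is degenerate.
\end{theorem}

\begin{proof}
We start with the lower bounds. Theorem \ref{theo:exp} covers $m=1$ and the degenerate flocks with $m=3$. Otherwise, for $k\ne0$,
$$
s^2=-s^2(a_k-1)+\sum_j(f_j+sg_j)(a_{k+j}-1).
$$
Multiply by $\phi(k/n)$, where $\phi\ge0$ is a smooth bump supported in $(0,1)$. Sum over $k$, shift the index onto $\phi$, and use Taylor's formula. For $s>0$ this gives
$$
s^2\le C\,(s^2+sn^{-l}+n^{-m})\max_k|a_k(s)-1| ,
$$
where $l=2$ for degenerate flocks and $l=1$ otherwise. As $m\ge2l$, the choice $s=n^{-l}$ gives $c\le\max_k|a_k(s)-1|\le sZ_n$.

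Now let the flock be regular. By (\ref{eq:laplace}),
$$
y_k(t)=-\frac n{2\pi}\int_{\mathbb R}\frac{a_k(ix/n)-1}{x^2}\,e^{ixt/n}\,dx .
$$
Fix a small $x_0>0$ and a smooth partition of unity $\psi_j(x)=\psi(x/x_0-j)$, $j\in\mathbb Z$, with $\psi$ supported in $[-1,1]$. We split the integral accordingly.

\emph{Pieces supported in $|x|\ge n^{2/5}$.} Here $|a_k|\le C(1+n/x^2)$, by (\ref{eq:high}) and Lemmas \ref{lem:two}(3) and \ref{lem:higher}(2). These pieces contribute $o(n)$ to $y_k$.

\emph{The other pieces with $|j|\ge2$.} We claim that on the support of each of them, uniformly,
$$
a_k=\frac{B}{ix-\sigma'}+O(1),\qquad\text{with constants $B=O(1)$ and $\Re\sigma'<0$.}
$$
For even $m\ge4$ take $B=0$. Otherwise consider the region $|\Re\sigma|\le x_0/2\le|\Im\sigma|\le2n^{2/5}$. There $a_k$ is a quotient of uniformly bounded analytic functions. The denominator is $F_0=1-e^{-T\sigma}+o(1)$ if $m=2$, and $(1-u)F_0=\frac12(1+e^{-\sigma/b})+o(1)$ if $m$ is odd. Both limits are periodic and have simple zeros. The claim follows from Rouch\'e's theorem and Theorem \ref{theo:asympt}(1).

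The term $O(1)$ contributes $O(n/j^2)$. So does the pole: since $1/(ix-\sigma')=\int_0^\infty e^{(\sigma'-ix)\tau}d\tau$, its integral is bounded by $|B|$ times the $L^1$ norm of the Fourier transform of $\psi_j(x)/x^2$. The sum over $j$ is $O(n)$.

\emph{The piece $\Psi=\psi_{-1}+\psi_0+\psi_1$.} If $m=2$, then $(a_k-1)/\sigma^2$ is analytic in $|\sigma|\le3x_0$ and uniformly bounded on the boundary circle, and we are done.

Let $m\ge3$, with the notation of Lemma \ref{lem:higher}. By Proposition \ref{prop:green} and (\ref{eq:verylow}),
\begin{equation}\label{eq:W}
\hat y_k=\frac{W_k}{ns^2G_n(0,s)}=W_k\bigl(1+O(|\sigma|+|\eps|)\bigr),\qquad W_k=\sum_{\theta\ne0}\frac{e^{ik\theta}-1}{D(s,i\theta)} .
\end{equation}
By (\ref{eq:Fk}),
$$
|W_k|\le\frac{Cn}{|s|}\Bigl(1+\sum_{j=0}^d\frac{|e^{kp_j}-1|}{|1-e^{np_j}|}\Bigr).
$$
A term of this sum is $O(1)$ if $n|p_j|\le1$, which holds for $j=0$. In any case it is $O(1+1/(n|\Re p_j|))$. So the sum is $O(1)$, unless $m$ is even and $|\eps|\ge c/n$, in which case it is $O(1+1/(n|\eps|^2))$. Take $\xi=|\eps|$ as the variable of integration. The error term in (\ref{eq:W}) contributes at most
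$$
Cn\int_0^{Cn^{-1/d}}(n\xi^d+\xi)\frac{d\xi}\xi+Cn\int_{c/n}^1\frac{n\xi^d+\xi}{n\xi^2}\,\frac{d\xi}\xi=O(n),
$$
because the second integral occurs only when $d\ge3$.

The main term $\Psi(n\omega)W_k(i\omega)$ contributes the convolution of a kernel of fixed $L^1$ norm with
$$
w_k(t)=\sum_{\theta\ne0}(e^{ik\theta}-1)\,\frac{e^{s_1t}-e^{s_0t}}{s_1-s_0},\qquad t\ge0 .
$$
We must show that $w_k=O(n)$. Fix a small $\theta_0$. Each term with $|\theta|>\theta_0$ is $O(te^{-ct})$. For the others $1/(s_1-s_0)=1/(ib\theta)+O(1)$. So it suffices to prove, for either root $s(i\theta)$ and every integer $k$, that
\begin{equation}\label{eq:talbot}
\sum_{0<|\theta|\le\theta_0}\frac{e^{ik\theta+s(i\theta)t}}\theta=O(n).
\end{equation}

By (\ref{eq:fastslow}) and (R1), $s(i\theta)=iP(\theta)+\varphi(\theta)$, where $P$ is a real polynomial, $|\varphi|\le C|\theta|^l$ and $\Re\varphi\le-c|\theta|^l$. Here $l=2$ for $s_0$. For $s_1$ we take $l=m$ if $m$ is even, and $l=m-1$, $P=0$ if $m$ is odd. The terms with $t|\theta|^l>1$ add up to at most $C\sum t^{-1}|\theta|^{-l-1}=O(n)$. In the remaining terms, omitting $\varphi$ costs at most $C\sum t|\theta|^{l-1}=O(n)$. What is left is $n/2\pi$ times a sum of the form (\ref{eq:AO}). This proves (\ref{eq:talbot}).
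\end{proof}

By Theorem \ref{theo:exp}, the stable flocks of range $r$ all lie in the linear space $\mathcal W_r$ of weights with $\sum f_j=\sum g_j=\sum jf_j=0$.

\begin{corollary}\label{cory:robust}
In $\mathcal W_r$, the set of harmonically stable flocks and the set of impulse stable flocks have the same interior. It consists exactly of the regular flocks of order $2$.
\end{corollary}

\begin{proof}
The regular flocks of order $2$ form an open set. For (R1) and (R2) this follows from (\ref{eq:branches}) and continuity. For (R3) use in addition that $s^2G\to1$ at infinity and, by Lemma \ref{lem:residue}, that $sG\to1/w$ at $0$. Both limits are locally uniform in the weights.

Conversely, let $\mathcal O\subset\mathcal W_r$ be an open set of flocks that are stable in either sense. By Theorem \ref{theo:exp}, none has a root with positive real part. Suppose that one has $D(i\omega,i\theta)=0$ with $0<|\theta|\le\pi$. If $\omega\ne0$, adding suitable small real multiples of $L$ to $X$ and $V$ moves this root to any nearby point. If $\omega=0$, then $\Re V(i\theta)\ge0$. Add a small positive multiple of $L$ to $V$, and subtract a much smaller one from $X$. This moves the root to the right. Both cases are contradictory, so (P) holds throughout $\mathcal O$.

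Next, $m=2$ and $\alpha<0$ on $\mathcal O$. Otherwise subtracting a small multiple of $L$ from $X$ would give $m=2$ and $\alpha>0$, contrary to Theorem \ref{theo:asympt}(2). By (P) and the same theorem, $h_\pm\ge0$ and $\Lambda\ge0$ on $\mathcal O$. These quantities decrease strictly when $v$ increases, so they are positive. Thus (R1) and (R2) hold.

Finally suppose that $G(s_*)=0$ with $s_*\in\HH$. By Theorem \ref{theo:asympt}(2), $s_*$ is imaginary. Consider the complex affine space of Laurent polynomials $E(\mu)$ of range $r$ with $E(1)=s_*^2$ and $E'(1)=bs_*$. Those of the form (\ref{eq:factor}) make up an open subset, which contains $D(s_*,\cdot)$ and is described by
$$
\sum_j\frac{x_j}{1-x_j}-\sum_j\frac{y_j}{1-y_j}=\frac b{s_*}.
$$
Each fraction on the left ranges over the half plane $\Re\zeta>-1/2$. So this subset is a continuous image of a convex set, and is connected. The mean of $1/E$ over the unit circle is analytic on it, and is nonzero at the point where all parameters other than $x_1$ vanish.

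Hence there is a Laurent polynomial $Y$ of range $r$, vanishing doubly at $1$, such that the mean of $1/(D(s_*,\cdot)+\zeta Y)$ has an isolated zero at $\zeta=0$. Take $s$ near $s_*$ with $\Re s>0$. By Hurwitz's theorem the mean of $1/(D(s,\cdot)+\zeta Y)$ vanishes for some small $\zeta$. Write $\zeta Y=X_1+sV_1$, where $X_1$ and $V_1$ have real coefficients. Both are small and vanish doubly at $\mu=1$. Then $(X+X_1,V+V_1)$ lies in $\mathcal O$ and contradicts Theorem \ref{theo:asympt}(2).
\end{proof}

We return to the model of \cite{VF}, in which
\begin{equation}\label{eq:VF}
D(s,p)=s^2-(f+gs)\bigl(1-(1-\rho)e^{-p}-\rho e^p\bigr).
\end{equation}
By symmetry, the case $\rho\neq1/2$ reduces to $\rho<1/2$. By \cite[Section 3]{VF}, the flock is asymptotically stable exactly when $f,g<0$ and, in case $\rho\notin[0,1]$,
\begin{equation}\label{eq:VFstable}
4|\rho(1-\rho)|\,(|f|-g^2)\le g^2 .
\end{equation}
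Let $\gamma(s)=1-s^2/(f+gs)$. Let $\mu(s)$ be the solution of $\rho\mu+(1-\rho)/\mu=\gamma(s)$ of least modulus, and put $\nu=\rho\mu/(1-\rho)$ and $q=\mu\nu$.

\begin{theorem}\label{theo:packet}
\begin{enumerate}
\item The flock \eqref{eq:VF} is impulse stable if and only if $\rho=1/2$ and $f,g<0$.
\item Let $\rho<1/2$ and $f,g<0$, and if $\rho<0$ let \eqref{eq:VFstable} be strict. Then $|\mu(i\omega)|$ attains its maximum $R>1$ at exactly one $\omega_*>0$, and
$$
A_n\asymp R^n,\qquad Z_n\asymp R^n/\sqrt n .
$$
Write $\log\mu(i\omega_*+ix)=\log\mu_*-i\tau x-\frac12\varsigma x^2+O(x^3)$ and $q_*=q(i\omega_*)$. Then $\tau$ is real and $\Re\varsigma>0$. As $k\to\infty$, uniformly in $n>k$ and $t\ge0$,
$$
y_k(t)=-\frac2{\omega_*^2}\,\Re\left[(1-q_*^{\,n-k})\,\frac{\mu_*^ke^{i\omega_*t}}{\sqrt{2\pi\varsigma k}}\;e^{-(t-k\tau)^2/(2\varsigma k)}\right]+o\Bigl(\frac{R^k}{\sqrt k}\Bigr).
$$
\end{enumerate}
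\end{theorem}

\begin{proof}
(1) We may assume $f,g<0$. If $\rho\ne1/2$, then $m=1$ and Theorem \ref{theo:exp} applies. If $\rho=1/2$, use Proposition \ref{prop:examples}(2) and Theorem \ref{theo:impulse}.

(2) The map $\mu\mapsto\rho\mu+(1-\rho)/\mu$ takes the domain $|\rho\mu^2|<1-\rho$ conformally onto the complement in the sphere of the segment $S$ with endpoints $\pm2\sqrt{\rho(1-\rho)}$. If $\gamma(s)\in S$, then $s^2=\zeta(f+gs)$, where $\zeta>0$ or $\zeta=1+ia$ with $a^2\le-4\rho(1-\rho)$. For $\zeta>0$ both roots have negative real part. For $\zeta=1+ia$ a root reaches the imaginary axis only when $a^2(|f|-g^2)=g^2$, which is excluded. So $\mu$ is analytic on $\Re s\ge0$ and vanishes at infinity. There $\sup|q|<1$, and $|\nu|^2=|\rho q|/(1-\rho)<1$. Solving the recurrence for $a_k$ with $a_0=a_n=1$ gives
\begin{equation}\label{eq:akVF}
a_k=\frac{\mu^k(1-q^{n-k})+\nu^{n-k}(1-q^k)}{1-q^n},\qquad0<k<n .
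\end{equation}
Since $\mu(i\omega)=1+\omega^2/((1-2\rho)|f|)+O(\omega^3)$, we have $R>1$. Hence $A_n\asymp R^n$.

The next step extends a computation made in the appendix of \cite{VF} for the unit circle. The circle $|\mu|=R$ is mapped to the ellipse with semi-axes $e_\pm=(1-\rho)/R\pm\rho R>0$. Therefore
$$
(f^2+g^2\omega^2)^2\left(\frac{(\Re\gamma(i\omega))^2}{e_+^2}+\frac{(\Im\gamma(i\omega))^2}{e_-^2}-1\right)
$$
is nonnegative, and near its zeros it is comparable to $R-|\mu(i\omega)|$. As $\gamma(i\omega)=1+\omega^2(f-ig\omega)/(f^2+g^2\omega^2)$, this expression is a cubic polynomial in $\omega^2$. It is positive at $0$, and its positive zeros have even multiplicity. So there is exactly one, and it is double. This proves the assertions about $\omega_*$, $\tau$ and $\varsigma$.

Now insert (\ref{eq:akVF}) in $y_k(t)=\frac1{2\pi}\int\hat y_k(i\omega)e^{i\omega t}d\omega$. In a small disc about $0$ we have $|\hat y_k|\le CR_1^k$ for some $R_1\in(1,R)$, by the maximum principle. After increasing $R_1$, all frequencies outside small neighborhoods of $\pm\omega_*$ together contribute $O(R_1^k)$. Near $\omega_*$ put $\omega=\omega_*+x/\sqrt k$. Then $\mu_*^{-k}e^{i\tau x\sqrt k}\hat y_k$ differs from $-\omega_*^{-2}(1-q_*^{\,n-k})e^{-\varsigma x^2/2}$ by $o(1)$ in $L^1(dx)$. This follows from dominated convergence and the equicontinuity of the powers of $q$. Integrating the Gaussian and adding the conjugate contribution of $-\omega_*$ gives the formula. The estimate of $Z_n$ follows. For the lower bound take $k=n-1$ and a suitable $t$ within one period of $k\tau$. (The formula holds for negative $t$ too, where the integral vanishes, so $\tau>0$.)
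\end{proof}

Thus a kick of the leader produces a growing wave packet of frequency $\omega_*$. It is largest after a full turn around the ring, and not halfway, as was assumed in \cite{VF}.

\section{An open problem}\label{chap:open}

Suppose that no root of any $D(\cdot,i\theta)$ has positive real part. Our theorems leave stability undecided only in the following situations: there is an imaginary root for some $\theta\ne0$; long waves are damped more weakly than in (R1); $\Lambda=0$; $G$ vanishes on the imaginary axis; or the flock is degenerate. We have not classified these borderline flocks. By Corollary \ref{cory:robust}, none is interior to the stable set. By Theorem \ref{theo:impulse}, none improves on the orders of growth of (\ref{eq:best}).

The same corollary shows that the sublinear growth in Theorem \ref{theo:harmonic} has a price, since it requires $\sum j^2f_j$ to vanish exactly. It would be useful to know how small this moment must be, in terms of $n$, for the resonance to remain absent.

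\section{APPENDIX: Technical Results}\label{chap:tresults}

In this section the flock is nondegenerate and satisfies (P), and $\delta>0$ is small. Since $X(i\theta)\ne0$ for $0<|\theta|\le\pi$, there is an $\eta>0$ such that $0$ is the only zero of $X$ in the strip $|\Re p|\le\eta$, modulo $2\pi i$. For $|s|\le\delta$ the function $D(s,\cdot)$ then has exactly $m$ zeros in the strip, the \emph{small zeros}, and they tend to $0$ with $s$. For $s\in\HH_\delta$ none of them is imaginary, so the signs of their real parts can be read off for real $s>0$.

\begin{lemma}\label{lem:residue}
For $0\le k\le n$ and $|s|\le\delta$,
$$
G_n(k,s)=\sum_{\text{\rm small zeros}}\Res\frac{e^{kp}}{D(s,p)(1-e^{np})}+E_n(k,s),
$$
where $E_n$ is analytic, uniformly bounded, and real for real $s$. Moreover $E_n(0,s)=E(s)+O(e^{-\eta n})$, where $E(s)=\frac1{2\pi i}\int_{\Re p=-\eta}dp/D$. For $s\in\HH_\delta$, $G(s)$ is $E(s)$ plus the residues of $1/D$ at the small zeros with $\Re p<0$.
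\end{lemma}

\begin{proof}
Apply the residue theorem on one period of the strip. The poles with $e^{np}=1$ contribute $-G_n(k,s)$. On the two boundary lines $e^{kp}/(1-e^{np})$ is bounded. For $k=0$ it is $1+O(e^{-\eta n})$ on the left and $O(e^{-\eta n})$ on the right. For $G$, move the contour from $\Re p=0$ to $\Re p=-\eta$.
\end{proof}

\begin{lemma}\label{lem:decay}
If the flock is regular and $s\in\HH_\delta$, every small zero satisfies $|\Re p|\ge c|p|^2$.
\end{lemma}

\begin{proof}
We have $s=s(p)$ for one of the analytic branches in (\ref{eq:branches}) or (\ref{eq:fastslow}). With $l=2$ or $l=m$, that branch satisfies $\Re s(i\theta)\le-c|\theta|^l$ and $s'(p)=O(|p|^{l-2})$. Let $p=x+i\theta$. We may assume $|x|\le|\theta|$. Then $c|\theta|^l\le|s(p)-s(i\theta)|\le C|x||\theta|^{l-2}$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $m=2$ and $\alpha<0$. Put $\tau_\pm=1/|c_\pm|$ and $T=\tau_++\tau_-$, so that $\lambda=\tau_+/T$. Then $a_k=F_k/F_0$, where the $F_k$ are analytic for $|s|\le\delta$, and $F_0$ has the same zeros in $\HH_\delta$ as $G_n(0,\cdot)$. The following hold.
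\begin{enumerate}
\item Uniformly for $0\le k\le n$, bounded $\Re\sigma$ and $|\sigma|\le3n^{2/5}$,
$$
F_k=e^{-\tau_+\sigma k/n}(1-e^{-\tau_-\sigma})+e^{-\tau_-\sigma(1-k/n)}(1-e^{-\tau_+\sigma})+o(1).
$$
In particular $F_0=1-e^{-T\sigma}+o(1)$.
\item Fix $j$, and let $\sigma_{j,n}$ be the zero of $F_0$ that tends to $2\pi ij/T$. Then $\sigma_{0,n}=0$, and for $j\ne0$
\begin{equation}\label{eq:poles}
\Re\sigma_{j,n}=-\frac{(2\pi j)^2\Lambda_j+o(1)}{wTn}.
\end{equation}
\item If the flock is regular, there is an $\ell$ such that $F_0\ne0$ and $|a_k|\le C(1+n/|\sigma|^2)$ for $s\in\HH_\delta$ with $|\sigma|\ge\ell$.
\item If the flock is regular, then $\inf_j\Lambda_j>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inverting (\ref{eq:branches}), we find that the small zeros $p_\pm$ satisfy
\begin{equation}\label{eq:ppm}
\pm p_\pm=-\tau_\pm s+h_\pm\tau_\pm^2s^2/w+O(s^3).
\end{equation}
From $D=(s-s_+(p))(s-s_-(p))$ we obtain
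$$
B_\pm:=\frac{\pm sw}{\partial_pD(s,p_\pm)}=1-s\left(\frac{d_\pm}{c_\pm^2}+\frac{d_+-d_-}{wc_\pm}\right)+O(s^2).
$$
Since $T/w=\tau_+\tau_-$, this gives $B_+-B_-=2\vartheta s+O(s^2)$ with $\vartheta=-T(h_+-h_-)/(2w)$. Put $u_\pm=e^{\pm np_\pm}$ and
$$
F_k=\frac{2sw}{B_++B_-}\,(1-u_+)(1-u_-)\,G_n(k,s).
$$
On $\HH_\delta$ we have $|u_\pm|<1$. Wherever $u_\pm$ are bounded, Lemma \ref{lem:residue} gives
\begin{align}
F_k&=e^{kp_+}(1-u_-)+e^{(k-n)p_-}(1-u_+)+O(s),\label{eq:twoFk}\\
F_0&=1-u_+u_-+\vartheta s\,(u_+-u_-)+e_ns\,(1-u_+)(1-u_-)+O(s^2),\label{eq:twoF0}
\end{align}
where $e_n=\vartheta+wE_n(0,0)$ is real and bounded.

(1) This follows from (\ref{eq:ppm}) and (\ref{eq:twoFk}), because $n|s|^2\to0$.

(2) Clearly $F_0(0)=0$. At $\sigma_{j,n}$ we have $u_\pm\to e^{\mp2\pi ij\lambda}$, so $(1-u_+)(1-u_-)$ has a real limit. Thus (\ref{eq:twoF0}) and (\ref{eq:ppm}) give, respectively,
\begin{align*}
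n\log|u_+u_-|&=2\vartheta\,\frac{2\pi j}T\sin2\pi j\lambda+o(1),\\
n\log|u_+u_-|&=-nT\Re\sigma_{j,n}-\frac{(2\pi j)^2}w\bigl(h_+\lambda^2+h_-(1-\lambda)^2\bigr)+o(1).
\end{align*}
Comparing the two proves (\ref{eq:poles}).

(3) By Lemma \ref{lem:decay} and (\ref{eq:twoF0}), $|F_0|\ge c\min(1,n|s|^2)-C|s|$. The second term is at most half the first if $\ell$ is large and $\delta$ is small. Also $F_k=O(1)$.

(4) By (R1), $h_\pm>0$. If $(h_+-h_-)\sin2\pi\lambda\ge0$, then $\Lambda_j\ge\Lambda_1$, because $|\sin jx|\le|j\sin x|$. Otherwise the larger of $h_\pm$ is multiplied in $\Lambda_j$ by the larger of $\lambda^2$ and $(1-\lambda)^2$. Then $\Lambda_j\ge(\frac14-\frac1{2\pi})\max h_\pm$.
\end{proof}

Now let $m\ge3$ and $b>0$. Put $d=m-1$, and let $\eps=s^{1/d}$ be the principal root. By (\ref{eq:fastslow}) the small zeros are
$$
p_0=-s/b+O(s^2),\qquad p_j=\eps\xi_j+O(\eps^2)\quad(1\le j\le d),
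$$
where the $\xi_j$ are the roots of $\xi^d=-b/\alpha$. Put $B_j=sb/\partial_pD(s,p_j)$, so that $B_0=1+O(s)$, and
$$
F_k=\frac{sb}{B_0}\,G_n(k,s),\qquad u=e^{np_0},\qquad K=\frac{1+u}{2(1-u)},\qquad\Delta=\sum_{j=1}^d\frac1{e^{n|\Re p_j|}-1}.
$$
Again $a_k=F_k/F_0$. Note that $\Re K=(1-|u|^2)/(2|1-u|^2)$.

\begin{lemma}\label{lem:higher}
\begin{enumerate}
\item Let $s\in\HH_\delta$; for odd $m$ we allow $0<|s|\le\delta$, $|\arg s|\le3\pi/4$. Then the $B_j$ are bounded, and
\begin{align}
F_k&=\frac{e^{kp_0}}{1-u}+\sum_{j=1}^d\frac{B_j}{B_0}\,\frac{e^{kp_j}}{1-e^{np_j}}+O(s),\label{eq:Fk}\\
F_0&=K+\begin{cases}\dfrac{\operatorname{sgn}\Lambda}{2d}+O(|\eps|+\Delta)&\text{if $m$ is even},\\[2mm]
\Gamma\Lambda\eps+O(|\eps|^2+\Delta)&\text{if $m$ is odd},\end{cases}\label{eq:F0}
\end{align}
with a constant $\Gamma>0$. For $j\ge1$ we have $|\Re p_j|\ge c|\eps|$ if $m$ is odd, and also if $\arg s$ stays in a compact part of $(-\pi/2,\pi/2)$.
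\item Let the flock be regular and $s\in\HH_\delta$. Then $F_0\ne0$. If $m$ is even, $|a_k|\le C$. If $m$ is odd, $|a_k|\le C\min(n^{1/d},1+n/|\sigma|^2)$. For small $x_0$ and $|\sigma|\le3x_0$,
\begin{equation}\label{eq:verylow}
ns^2G_n(k,s)=1+O(|\sigma|+|\eps|).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Formula (\ref{eq:Fk}) is Lemma \ref{lem:residue}. Since $1/(1-e^{np_j})$ is $1+O(\Delta)$ if $\Re p_j<0$, and $O(\Delta)$ otherwise,
\begin{equation}\label{eq:sumB}
F_0=K+\frac12+\sum_{j\ge1,\ \Re p_j<0}B_j+O(|s|+\Delta).
\end{equation}
To compute $B_j$ we expand
$$
\eps^{-m}D(s,\eps\xi)=\xi(b+\alpha\xi^d)+\eps\,(v\xi^2+\beta\xi^{d+2}+\delta_{m3})+O(\eps^2).
$$
The number $B_j/b$ is the residue of the reciprocal of this function near $\xi_j$. The residue of $\xi^a(b+\alpha\xi^d)^{-2}$ at $\xi_j$ is $(a+1-d)\xi_j^{a+1}/(bd)^2$. We use this with $a=0,d,-2$, and note that $\xi_j^{-1}=-\alpha\xi_j/b$ when $m=3$. The result is
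$$
B_j=-\frac1d-\frac{\Lambda^{\rm odd}\,\xi_j}{bd^2}\,\eps+O(\eps^2),\qquad
\Lambda^{\rm odd}=-(d-1)v-\frac{b\beta}\alpha+3\delta_{m3}\frac\alpha b .
$$

Let $m$ be even. Then $(\xi_j/i)^d=-ib/\Lambda$ and $d$ is odd. So $\eps\xi_j$ is not imaginary for $|\arg s|<\pi/2$, and exactly $(d-\operatorname{sgn}\Lambda)/2$ of the $\xi_j$ have negative real part. With (\ref{eq:sumB}) this gives (\ref{eq:F0}).

Let $m$ be odd. By (P) and (\ref{eq:fastslow}), $(-1)^{d/2}\alpha/b>0$. So $(\eps\xi_j/i)^d$ is a negative multiple of $s$, and $d$ is even. Hence $\eps\xi_j$ stays at a positive angle from the imaginary axis for $|\arg s|\le3\pi/4$. The $\xi_j$ are symmetric under negation and conjugation. So $d/2$ of them have negative real part, and their sum is a negative number, which we write as $-bd^2\Gamma$. Again (\ref{eq:sumB}) gives (\ref{eq:F0}).

(2) For even $m$, Lemma \ref{lem:decay} gives $\Delta\le C/(n|\eps|^2)$. For odd $m$, part (1) gives both $\Delta\le C/(n|\eps|)$ and $\Delta\le C/(n|\eps|)^2$. Since $|\sigma|=n|\eps|^d$, we conclude that
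$$
\Delta\le C|\eps/\sigma|\quad\text{in all cases},\qquad\Delta\le C|\eps/\sigma|^2\quad\text{for odd $m$}.
$$
By (\ref{eq:Fk}), $F_k=e^{kp_0}/(1-u)+O(1+\Delta)$. For $|\sigma|\le3x_0$ the first term is $b/\sigma+O(1)$. This proves (\ref{eq:verylow}), and shows that $F_0\ne0$ and $a_k=O(1)$ in that range.

Let $|\sigma|\ge x_0$. Then $|F_k|\le C(1+|K|)\le C(1+|F_0|)$, so it suffices to bound $F_0$ from below. By Lemma \ref{lem:decay},
$$
\Re K\ge(1-|u|^2)/8\ge c\min(1,n|s|^2).
$$
For small $\delta$, formula (\ref{eq:F0}) gives $\Re F_0\ge c$ if $m$ is even. If $m$ is odd it gives $\Re F_0\ge\Re K+c|\eps|$, because $|\arg\eps|\le\pi/4$. Since $|\eps|\ge cn^{-1/d}$, the stated bounds follow.
\end{proof}

\end{document}
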